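\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[A Morawetz estimate for focusing fourth-order NLS]
{Non-radial scattering for the focusing fourth-order Schr\"{o}dinger equation via a Morawetz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} This paper concerns the equation
\begin{equation*}
    i \pt_t u + \mu \Delta u - \Delta^2 u = - |u|^{p-1} u,
    \qquad (t,x) \in \R \times \R^d,
\end{equation*}
with $\mu \ge 0$, $d \ge 2$ and $1 + 8/(d-1) \le p < 1 + 8/(d-4)_+$.
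Inui--Komada--Nishimura \cite{IKN} showed by concentration compactness that solutions below the ground state scatter, with no symmetry assumption.
We give a short direct proof of their theorem.
Although the equation is focusing, every such solution satisfies a global Morawetz estimate of Lin--Strauss type, and scattering follows from this estimate and the Duhamel formula.
No profile decomposition, stability theory or critical solution is needed.

\section{Introduction} \label{sec:intro}

We study the Cauchy problem
\begin{equation} \label{eq:4NLS}
    i \pt_t u + \mu \Delta u - \Delta^2 u = - |u|^{p-1} u,
    \qquad u(0) = u_0 \in H^2(\R^d),
\end{equation}
for a complex-valued function $u$ on $\R \times \R^d$, where $\mu \ge 0$.
It models laser beams for which fourth-order dispersion is not negligible \cite{FIP,KS}.
The mass and the energy are
\begin{align*}
    M(f) := \|f\|_{L^2}^2, \qquad
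    E(f) := \frac{\mu}{2} \|\nabla f\|_{L^2}^2 + \frac12 \|\Delta f\|_{L^2}^2
    - \frac{1}{p+1} \|f\|_{L^{p+1}}^{p+1}.
\end{align*}
The scaling of the case $\mu = 0$ gives the critical regularity $s_c = d/2 - 4/(p-1)$, and we assume $0 < s_c < 2$.
Then \eqref{eq:4NLS} has a unique maximal solution $u \in C(I,H^2)$.
This solution conserves $M$ and $E$, belongs to $L^1_{\rm loc}(I,W^{2,p+1})$, and is global if its $H^2$ norm stays bounded (see \cite{P07} and \cite[Section 3]{Dinh}).

For $\omega > 0$, let $Q_\omega$ be a ground state, that is, a nonzero $H^2$ solution of
\begin{align} \label{eq:SW}
    \omega \phi - \mu \Delta \phi + \Delta^2 \phi = |\phi|^{p-1} \phi
\end{align}
with least action $S_\omega := \frac{\omega}{2} M + E$. We also need the virial functional
\begin{align*}
    K(f) := \mu \|\nabla f\|_{L^2}^2 + 2 \|\Delta f\|_{L^2}^2
    - \frac{d(p-1)}{2(p+1)} \|f\|_{L^{p+1}}^{p+1}.
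\end{align*}

Radial scattering below the ground state in dimensions $d \ge 2$ was studied by Guo \cite{Guo}, with the method of Kenig--Merle \cite{KM06}, and by Dinh \cite{Dinh}, with that of Dodson--Murphy \cite{DM17}.
Komada--Masaki \cite{KoMa} and Komada \cite{Komada} treated group-invariant solutions.
In the absence of symmetry, the obstacle is that \eqref{eq:4NLS} has no Galilean invariance.
Inui--Komada--Nishimura overcame it for $s_c \ge 1/2$.
Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{IKN}}] \label{thm:main}
    Suppose that $d \ge 2$, $\mu \ge 0$ and
    \begin{align} \label{eq:cond_p}
        p \ge 1 + \frac{8}{d-1}, \qquad (d-4)(p-1) < 8.
    \end{align}
    Let $\omega > 0$, and let $u_0 \in H^2(\R^d)$ be such that
    \begin{align} \label{eq:below}
        S_\omega(u_0) < S_\omega(Q_\omega), \qquad K(u_0) \ge 0.
    \end{align}
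    Then \eqref{eq:4NLS} has a unique global solution $u \in C(\R,H^2)$, and for some $\phi^{\pm} \in H^2$,
    \begin{align*}
        \|u(t) - e^{it(\mu \Delta - \Delta^2)} \phi^{\pm}\|_{H^2} \to 0
        \qquad \text{as } t \to \pm \infty.
    \end{align*}
\end{thm}

\begin{rem}
    Apart from textbook analysis and the local theory above, we quote three results: the existence of an optimizer for a Sobolev inequality, one Strichartz estimate, and small data scattering.
    They are stated at the beginning of Sections \ref{sec:va} and \ref{sec:sc}.
    No result of \cite{IKN} is assumed.
\end{rem}

The proof in \cite{IKN} starts from a minimal non-scattering solution, whose construction by concentration compactness is taken from \cite{Komada,KoMa}.
The speed of its center is then bounded.
Finally, following Pausader \cite{P10}, this solution is excluded by a virial identity in the $d-1$ directions orthogonal to its momentum.
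The functional $K_\perp$ in that identity is shown to be positive below the ground state by dilating in those directions; see also \cite{IN}.
We keep this last idea, and Lemma \ref{lem:key} below is a quantitative form of \cite[Lemma 2.2]{IKN}.
A related directional inequality, for the energy-critical Hartree equation, is \cite[Lemma 7.4]{CH}.

Our observation is that $K_\perp$ is also the functional which appears in the classical Morawetz identity \cite{LS,Mo}.
Indeed, the Hessian of $|x|$ is $|x|^{-1}$ times the projection onto $x^{\perp}$.
Hence a piece of the solution located near a point $y$ contributes $2K_\perp/|y|$, where $\perp$ now refers to the position $y$ instead of the momentum.
Each piece lies below the ground state, so each contribution has the same sign as in the defocusing case.
This leads to the a priori estimate
\begin{align} \label{eq:morawetz}
    \int_0^\infty \!\! \int_{\R^d} \frac{|u(t,x)|^r}{1 + t + |x|} \, dx \, dt < \infty,
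    \qquad 2 + \frac{8}{d} \le r \le p+1.
\end{align}
Very little mass travels at high speed, and $\int^\infty dt/t$ diverges.
So \eqref{eq:morawetz} provides a time at which the effect of the past nonlinearity is small, and small data theory takes over from there.

Several of the tools are borrowed.
Combining a Morawetz estimate with approximate finite speed of propagation goes back to Lin--Strauss \cite{LS} and Ginibre--Velo \cite{GV}, and was done for fourth-order wave equations in \cite{P07b}.
Time-dependent Morawetz weights were used by Nakanishi \cite{Nak}.
Averaging over translates of a nearly sharp cutoff comes from Dodson--Murphy \cite{DM18}.
Reducing scattering to the choice of one good time follows \cite{Dinh,DM17,Tao}.

Section \ref{sec:va} contains the variational estimates.
We prove \eqref{eq:morawetz} in Section \ref{sec:mo} and deduce Theorem \ref{thm:main} in Section \ref{sec:sc}.
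Throughout, $d,p,\mu,\omega$ are fixed as in Theorem \ref{thm:main}, and the Fourier transform is unitary.
We write $H := \Delta^2 - \mu \Delta$, $U(t) := e^{-itH}$ and $F(u) := |u|^{p-1} u$, so that \eqref{eq:4NLS} reads $i \pt_t u = Hu - F(u)$.

\section{Variational analysis} \label{sec:va}

Put $N(f) := \|f\|_{L^{p+1}}^{p+1}$, $N_* := N(Q_\omega)$ and
\begin{align*}
    \|f\|_\omega^2 := \omega \|f\|_{L^2}^2 + \mu \|\nabla f\|_{L^2}^2 + \|\Delta f\|_{L^2}^2,
\end{align*}
so that $S_\omega(f) = \frac12 \|f\|_\omega^2 - \frac{1}{p+1} N(f)$.
By \cite[Theorem 1.1]{BN}, the infimum of $\|f\|_\omega^2 / \|f\|_{L^{p+1}}^2$ over nonzero real $f \in H^2$ is attained.
A multiple $g$ of a minimizer solves \eqref{eq:SW}.
Every solution $\phi$ of \eqref{eq:SW} has $\|\phi\|_\omega^2 = N(\phi)$ and $S_\omega(\phi) = \frac{p-1}{2(p+1)} N(\phi)$.
Thus the infimum equals $N(g)^{\frac{p-1}{p+1}}$, and $N(g) \ge N_*$.
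Since $\|f\|_{L^{p+1}}^2 \le \|\re f\|_{L^{p+1}}^2 + \|\im f\|_{L^{p+1}}^2$, we get
\begin{align} \label{eq:sobolev}
    N_*^{\frac{p-1}{p+1}} \|f\|_{L^{p+1}}^2 \le \|f\|_\omega^2
\end{align}
for all complex $f \in H^2$. In particular,
\begin{align} \label{eq:barrier}
    N(f) = N_* \quad \Longrightarrow \quad
    S_\omega(f) \ge \frac{N_*}{2} - \frac{N_*}{p+1} = S_\omega(Q_\omega).
\end{align}

For $b \in \R^d$ with $|b| \le 1$, we set
\begin{gather*}
    B_b(f) := \int (\mu + 2|\xi|^2) \left( |\xi|^2 - (b \cdot \xi)^2 \right) |\hat f(\xi)|^2 \, d\xi, \\
    \beta_b := \frac{p-1}{2} (d - |b|^2), \qquad
    K_b(f) := B_b(f) - \frac{\beta_b}{p+1} N(f).
\end{gather*}
Then $K_0 = K$, while $b = (1,0,\dots,0)$ gives the functional $K_\perp$ of \cite{IKN}.
The lower bound on $p$ in \eqref{eq:cond_p} says exactly that $\beta_b \ge 4$ for all such $b$.

\begin{lem} \label{lem:key}
    For all $f \in H^2 \setminus \{0\}$ and $|b| \le 1$,
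    \begin{align} \label{eq:key}
        S_\omega(Q_\omega) - S_\omega(f)
        \le \frac{1}{\beta_b} \left( \frac{N_*}{N(f)} - 1 \right) K_b(f).
    \end{align}
\end{lem}

\begin{proof}
    Let $A := \mathrm{Id} - b \otimes b$, $\beta := \beta_b$ and $f^\lambda(x) := \lambda^{(\tr A)/2} f(\lambda^A x)$ for $\lambda > 0$.
    Then $N(f^\lambda) = \lambda^\beta N(f)$ and, with $\eta := \lambda^A \xi$,
    \begin{align*}
        \lambda \frac{d}{d\lambda} S_\omega(f^\lambda)
        = \int (\mu + 2|\eta|^2) (\eta \cdot A \eta) |\hat f(\xi)|^2 \, d\xi
        - \lambda^\beta \frac{\beta}{p+1} N(f).
    \end{align*}
    The eigenvalues of $A$ lie in $[0,1]$.
    Hence the integral is at most $\lambda^4 B_b(f)$ if $\lambda \ge 1$, and at least $\lambda^4 B_b(f)$ if $\lambda \le 1$.
    As $\beta \ge 4$, the right-hand side is at most $\lambda^\beta K_b(f)$ in the first case, and at least $\lambda^\beta K_b(f)$ in the second.
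    In both cases, integration gives
    \begin{align*}
        S_\omega(f^\lambda) - S_\omega(f) \le \frac{\lambda^\beta - 1}{\beta} K_b(f).
    \end{align*}
    Take $\lambda^\beta = N_*/N(f)$ and apply \eqref{eq:barrier} to $f^\lambda$.
\end{proof}

For $\delta > 0$, let
\begin{align*}
    \W_\delta := \{ f \in H^2 \mid S_\omega(f) \le S_\omega(Q_\omega) - \delta, \ N(f) < N_* \}.
\end{align*}
On this set $\|f\|_\omega^2 = 2 S_\omega(f) + \frac{2}{p+1} N(f) \le N_*$, so $\W_\delta$ is bounded in $H^2$.

\begin{lem} \label{lem:global}
    Assume \eqref{eq:below}, and let $2\delta := S_\omega(Q_\omega) - S_\omega(u_0)$.
    Then the solution $u$ is global, and $u(t) \in \W_{2\delta}$ for all $t \in \R$.
\end{lem}

\begin{proof}
    We have $N(u_0) < N_*$: this is trivial if $u_0 = 0$, and follows from \eqref{eq:key} with $b = 0$ otherwise.
    By \eqref{eq:barrier} and the conservation of $S_\omega$, the continuous function $N(u(t))$ never takes the value $N_*$.
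    So $u(t)$ stays in the bounded set $\W_{2\delta}$.
\end{proof}

\begin{lem} \label{lem:coercive}
    Let $\theta := (1 + (p+1)\delta/N_*)^{-1} < 1$.
    For all $f \in \W_\delta$ and $|b| \le 1$,
    \begin{align} \label{eq:coercive}
        \frac{\beta_b}{p+1} N(f) \le \theta B_b(f).
    \end{align}
    Moreover, $\|f\|_{L^r}^r \lesssim B_b(f)$ for $2 + 8/d \le r \le p+1$, uniformly in $f$ and $b$.
\end{lem}

\begin{proof}
    We may assume $f \ne 0$.
    By \eqref{eq:key}, $K_b(f) \ge \beta_b \delta N(f)/N_*$, which is \eqref{eq:coercive}.
    This also proves the last assertion for $r = p+1$, so it remains to treat $r = 2 + 8/d$.
    Rotate so that $b$ lies on the first axis, write $\xi = (\xi_1,\xi_\perp)$, and put $s := 1/2 - 1/r = 4/(dr)$.
    We apply the Sobolev inequality in $x_1$, the Minkowski inequality, and the Sobolev inequality in the other $d-1$ variables.
    Since $d \ge 2$, this yields
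    \begin{align*}
        \|f\|_{L^r}
        \lesssim \big\| |\xi_1|^{s} |\xi_\perp|^{(d-1)s} \hat f \big\|_{L^2}
        \le \big\| (|\xi| |\xi_\perp|)^{2/r} \hat f \big\|_{L^2}
        \le \|f\|_{L^2}^{1 - 2/r} \big\| |\xi| |\xi_\perp| \hat f \big\|_{L^2}^{2/r}.
    \end{align*}
    The mass is bounded on $\W_\delta$, and $\| |\xi| |\xi_\perp| \hat f \|_{L^2}^2 \le B_b(f)$.
\end{proof}

Next we cut a function into pieces.
Let $\chi = \sin \varphi$, where $\varphi$ is smooth, supported in the unit ball, and takes values in $[0,\pi/2]$.
Given $\rho \ge 1$ and $y \in \R^d$, write $\chi_y(x) := \chi((x-y)/\rho)$.

\begin{lem} \label{lem:cutoff}
    If $\rho$ is large enough, depending on $\delta$ and $\varphi$, then $\chi_y f \in \W_\delta$ for all $f \in \W_{2\delta}$ and $y \in \R^d$.
\end{lem}

\begin{proof}
    Clearly $N(\chi_y f) \le N(f) < N_*$.
    Let $\tilde\chi_y(x) := \cos \varphi((x-y)/\rho)$, so that $\chi_y^2 + \tilde\chi_y^2 = 1$.
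    The Leibniz rule gives
    \begin{align*}
        \|f\|_\omega^2 = \|\chi_y f\|_\omega^2 + \|\tilde\chi_y f\|_\omega^2 + O(\rho^{-1}).
    \end{align*}
    By the Bernoulli inequality $1 - \chi_y^{p+1} \le \frac{p+1}{2} \tilde\chi_y^2$, the H\"{o}lder inequality and \eqref{eq:sobolev},
    \begin{align*}
        \frac{N(f) - N(\chi_y f)}{p+1}
        \le \frac12 \int \tilde\chi_y^2 |f|^{p+1} dx
        \le \frac12 N(f)^{\frac{p-1}{p+1}} \|\tilde\chi_y f\|_{L^{p+1}}^2
        \le \frac12 \|\tilde\chi_y f\|_\omega^2.
    \end{align*}
    Therefore $S_\omega(\chi_y f) \le S_\omega(f) + O(\rho^{-1})$.
\end{proof}

\section{Morawetz estimate} \label{sec:mo}

\begin{thm} \label{thm:morawetz}
    Under the assumptions of Theorem \ref{thm:main}, the solution $u$ satisfies \eqref{eq:morawetz}.
\end{thm}

\begin{proof}
    Take $\delta$ from Lemma \ref{lem:global} and $\theta$ from Lemma \ref{lem:coercive}.
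    Fix $\chi$ so close to the indicator function of the unit ball that
    \begin{align*}
        \kappa := \frac{\int \chi^2 \, dx}{\int \chi^{p+1} \, dx}
        \quad \text{satisfies} \quad c := 1 - \kappa \theta > 0.
    \end{align*}
    For $t \ge 1$, we set
    \begin{align*}
        R := t^{3/4}, \qquad \rho := t^{3/8}, \qquad
        a(t,x) := \sqrt{R^2 + |x|^2}, \qquad b := \nabla a = \frac{x}{a}.
    \end{align*}
    Direct differentiation shows that
    \begin{gather}
        \nabla^2 a = \frac{\mathrm{Id} - b \otimes b}{a}, \qquad
        1 - |b|^2 = \frac{R^2}{a^2}, \qquad
        |\pt_t b| \le \frac{R^2}{t a^2}, \label{eq:a1} \\
        |\nabla \pt_t b| \lesssim \frac{1}{tR}, \qquad
        |\nabla^j a| \lesssim R^{1-j} \quad (j \ge 1). \label{eq:a2}
    \end{gather}
    We use the densities
    \begin{align*}
        J(f) := \im (\overline{f} \nabla f), \qquad
        e_{jk}(f) := \re \left( \mu \, \pt_j \overline{f} \, \pt_k f
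        + 2 \nabla \pt_j \overline{f} \cdot \nabla \pt_k f \right),
    \end{align*}
    and sum over repeated indices.
    Note that $B_b(f) = (\delta_{jk} - b_j b_k) \int e_{jk}(f) \, dx$ for a constant vector $b$.
    Since $|b| \le 1$, the function
    \begin{align*}
        V(t) := \int b(t,x) \cdot J(u(t,x)) \, dx
    \end{align*}
    is bounded.

    \smallskip
    \noindent {\it Step 1: the Morawetz identity} (compare \cite{BL}).
    Let $\langle f | g \rangle := \re \int \overline{f} g \, dx$ and $Z := \nabla a \cdot \nabla + \frac12 \Delta a$.
    The operator $Z$ is skew-symmetric and $V = \langle iu | Zu \rangle$. Hence
    \begin{align*}
        V' = 2 \langle Hu - F(u) | Zu \rangle + \int \pt_t b \cdot J(u) \, dx.
    \end{align*}
    Integration by parts gives $2 \langle F(u) | Zu \rangle = \frac{p-1}{p+1} \int \Delta a \, |u|^{p+1} dx$ and
    \begin{align*}
        \langle Hu | Zu \rangle
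        = \langle \pt_k \pt_l u \, | \, [\pt_k \pt_l, Z] u \rangle
        + \mu \langle \pt_k u \, | \, [\pt_k, Z] u \rangle.
    \end{align*}
    Up to terms of lower order whose coefficients are $O(R^{-2})$ by \eqref{eq:a2}, the two commutators equal $(\pt_j \pt_k a) \pt_j \pt_l + (\pt_j \pt_l a) \pt_j \pt_k$ and $(\pt_j \pt_k a) \pt_j$. Thus
    \begin{align} \label{eq:identity}
        V' = \int \Big( 2 \, \pt_j \pt_k a \, e_{jk}(u)
        - \frac{p-1}{p+1} \Delta a \, |u|^{p+1}
        + \pt_t b \cdot J(u) \Big) dx + O(R^{-2}).
    \end{align}
    To justify this computation, apply it to $e^{\epsilon \Delta} u$ and let $\epsilon \to 0$.
    The quadratic terms are continuous on $H^2$.
    The nonlinear term converges in $L^1_{\rm loc}(dt)$, because $F(u) \in L^\infty_t L_x^{(p+1)/p}$ and $u \in L^1_{\rm loc}(\R, W^{1,p+1})$.
    So $V$ is locally absolutely continuous and \eqref{eq:identity} holds for almost every $t \ge 1$.

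    \smallskip
    \noindent {\it Step 2: decomposition into pieces.}
    Fix $t$, and put $f_y := \chi_y u(t)$ and $d\sigma(y) := \rho^{-d} \|\chi\|_{L^2}^{-2} \, dy$.
    For every $x$,
    \begin{align*}
        \int \chi_y(x)^2 \, d\sigma(y) = \kappa \int \chi_y(x)^{p+1} \, d\sigma(y) = 1.
    \end{align*}
    We insert the second expression into the potential term of \eqref{eq:identity}, and the first into the other two terms.
    Then we make two replacements.

    First, we evaluate $\nabla^2 a$ and $\pt_t b$ at $y$ instead of $x$.
    Since $|x-y| \le \rho$ on the support of $\chi_y$, the error is $O(\rho R^{-2} + \rho t^{-1} R^{-1}) = O(t^{-9/8})$ by \eqref{eq:a2}.

    Second, we move $\chi_y$ inside the densities.
    We have $\chi_y^2 J(u) = J(f_y)$ and
    \begin{align*}
        |\chi_y^2 e_{jk}(u) - e_{jk}(f_y)|
        \lesssim \rho^{-1} \mathbf{1}_{\{|x-y| \le \rho\}} \left( |u|^2 + |\nabla u|^2 + |\nabla^2 u|^2 \right).
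    \end{align*}
    Balls of radius $\rho$ have bounded $\sigma$-measure and $|\nabla^2 a| \lesssim R^{-1}$, so this error is $O(\rho^{-1} R^{-1}) = O(t^{-9/8})$.

    From now on $a$, $b$ and $\pt_t b$ are evaluated at $(t,y)$.
    With $P(f) := \int J(f) \, dx = \int \xi |\hat f|^2 d\xi$, the formula for $\nabla^2 a$ in \eqref{eq:a1} gives
    \begin{align} \label{eq:pieces}
        V' = \int \left\{ \frac{2}{a} \Big( B_b(f_y) - \frac{\kappa \beta_b}{p+1} N(f_y) \Big)
        + \pt_t b \cdot P(f_y) \right\} d\sigma(y) + O(t^{-9/8}).
    \end{align}

    \smallskip
    \noindent {\it Step 3: positivity.}
    By Lemmas \ref{lem:global} and \ref{lem:cutoff}, there is $t_0 \ge 1$ such that $f_y \in \W_\delta$ for all $t \ge t_0$ and all $y$.
    By \eqref{eq:coercive}, the first term in the braces is then at least $2c B_b(f_y)/a$.
    For the second term we use \eqref{eq:a1} and the inequality $s|\xi| \le c|\xi|^4 + c^{-1/3} s^{4/3}$ with $s = a/t$:
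    \begin{align*}
        |\pt_t b \cdot P(f_y)|
        &\le \frac{R^2}{a^3} \int \Big( c |\xi|^4 + c^{-1/3} (a/t)^{4/3} \Big) |\hat f_y|^2 \, d\xi \\
        &\le \frac{c}{a} B_b(f_y) + c^{-1/3} t^{-13/12} M(f_y).
    \end{align*}
    In the last line we used $|\xi|^2 - (b \cdot \xi)^2 \ge R^2 a^{-2} |\xi|^2$ and $R^2 a^{-5/3} \le R^{1/3} = t^{1/4}$.
    Since $\int M(f_y) \, d\sigma(y) = M(u)$, it follows from \eqref{eq:pieces} that
    \begin{align*}
        V'(t) \ge c \int \frac{B_b(f_y)}{a} \, d\sigma(y) - C t^{-13/12} \qquad (t \ge t_0).
    \end{align*}
    On the support of $\chi_y$ we have $a(t,y) \le a(t,x) + \rho \le 2(t + |x|)$.
    Hence, by the last assertion of Lemma \ref{lem:coercive},
    \begin{align*}
        \int \frac{|u(t,x)|^r}{t + |x|} \, dx
        \lesssim \int \frac{\|f_y\|_{L^r}^r}{a} \, d\sigma(y)
        \lesssim V'(t) + C t^{-13/12}.
    \end{align*}
    We integrate over $t \ge t_0$ and recall that $V$ is bounded.
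    The interval $[0,t_0]$ makes a finite contribution to \eqref{eq:morawetz}, because $H^2 \subset L^r$.
\end{proof}

\section{Scattering} \label{sec:sc}

Let
\begin{align*}
    q_0 := \frac{8(p+1)}{d(p-1)}, \qquad
    q_1 := \frac{4(p-1)(p+1)}{8 - (d-4)(p-1)}.
\end{align*}
Then $q_0 < q_1 < \infty$, since $0 < s_c < 2$.
We quote two standard facts from \cite[Sections 1--3]{Dinh}; neither requires symmetry.
The first is the Strichartz estimate
\begin{align} \label{eq:strichartz}
    \|U(t) f\|_{L^{q_0}(\R, L^{p+1})} \lesssim \|f\|_{L^2}.
\end{align}
The second is small data scattering.
For each $C_0 > 0$ there is $\epsilon_0 > 0$ such that a global solution with $\|u\|_{L^\infty(\R,H^2)} \le C_0$ scatters in $H^2$ forward in time, provided that
\begin{align} \label{eq:small}
    \|U(\tau) u(T)\|_{L_\tau^{q_1}([0,\infty), L^{p+1})} < \epsilon_0
    \quad \text{for some } T > 0.
\end{align}
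The next lemma supplies the time $T$.

\begin{lem} \label{lem:time}
    Let $u$ be as in Theorem \ref{thm:morawetz}, and let $\Pi$ be a Fourier multiplier with symbol in $C_0^\infty(\R^d \setminus \{0\})$. Then
    \begin{align*}
        D(T) := \sup_{\tau \ge 0} \|\Pi U(\tau) u(T)\|_{L^\infty}
        \quad \text{satisfies} \quad \liminf_{T \to \infty} D(T) = 0.
    \end{align*}
\end{lem}

\begin{proof}
    Constants in this proof may depend on $\Pi$.
    The operators $\Pi U(\tau)$ are uniformly bounded from $H^{-2}$ to $L^\infty$.
    The Hessian of $|\xi|^4 + \mu |\xi|^2$ is positive definite for $\xi \ne 0$.
    So, by stationary phase, the convolution kernel of $\Pi U(\tau)$ is $O((1+\tau)^{-d/2})$ in $L^\infty$.
    By density, $\|\Pi U(\tau) u_0\|_{L^\infty} \to 0$ as $\tau \to \infty$.
    The kernel is also bounded in $L^2$, so its $L^{p+1}$ norm decays with exponent $\frac{d(p-1)}{2(p+1)} \ge \frac{2d}{d+3}$.
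    Therefore
    \begin{align} \label{eq:decay}
        \|\Pi U(\tau) g\|_{L^\infty} \lesssim (1+\tau)^{-\gamma} \|g\|_{L^{r/p}},
        \quad (r,\gamma) :=
        \begin{cases}
            (p, 1) & \text{if } d \le 3, \\
            (p+1, 8/7) & \text{if } d \ge 4.
        \end{cases}
    \end{align}
    This $r$ is allowed in \eqref{eq:morawetz}, because $p \ge 9$ if $d = 2$ and $p \ge 5$ if $d = 3$. Define
    \begin{align*}
        G(L) := \frac{1}{L} \int_0^L \!\! \int_{|x| \le L} |u|^r \, dx \, dt.
    \end{align*}
    By the Fubini theorem and \eqref{eq:morawetz},
    \begin{align*}
        \int_1^\infty G(L) \, \frac{dL}{L}
        = \int_0^\infty \!\! \int_{\R^d} \frac{|u|^r}{\max(1,t,|x|)} \, dx \, dt < \infty.
    \end{align*}
    Since $\int^\infty dL/(L \log L) = \infty$, there are $L_n \to \infty$ with
    \begin{align} \label{eq:Ln}
        G(L_n) \log L_n \to 0.
    \end{align}

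    Let $1 \le T \le L$ and $\zeta_L(x) := \zeta(x/L)$.
    Here $0 \le \zeta \le 1$ is smooth, supported in the unit ball, and equal to $1$ near the origin.
    The commutator $[H,\zeta_L]$ maps $H^2$ to $H^{-2}$ with norm $O(1/L)$.
    The function $v := (1 - \zeta_L) u$ solves $i \pt_t v = Hv - |u|^{p-1} v + [H,\zeta_L] u$.
    Hence $\frac{d}{dt} \|v\|_{L^2}^2 = O(1/L)$, and
    \begin{align*}
        \|(1 - \zeta_L) u(T)\|_{L^2} \lesssim \|(1 - \zeta_L) u_0\|_{L^2} + (T/L)^{1/2}.
    \end{align*}
    For the remaining part of $u(T)$, the Duhamel formula reads
    \begin{align*}
        \zeta_L u(T) = U(T) (\zeta_L u_0)
        + i \int_0^T U(T-s) \big( \zeta_L F(u(s)) + [H,\zeta_L] u(s) \big) \, ds.
    \end{align*}
    We apply $\Pi U(\tau)$ to both parts and use \eqref{eq:decay} on the nonlinear term.
    The commutator contributes $O(T/L)$. We obtain
    \begin{align} \label{eq:D}
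        D(T) \lesssim \sup_{t \ge T} \|\Pi U(t) u_0\|_{L^\infty}
        + \|(1 - \zeta_L) u_0\|_{L^2} + (T/L)^{1/2} + Y_L(T),
    \end{align}
    where
    \begin{align*}
        Y_L(T) := \int_0^T (1 + T - s)^{-\gamma} \|u(s)\|_{L^r(|x| \le L)}^p \, ds.
    \end{align*}
    By the Fubini theorem and the H\"{o}lder inequality in time, for $L \ge 3$,
    \begin{align*}
        \frac{1}{L} \int_0^L Y_L(T) \, dT
        \le G(L)^{p/r} \int_0^L (1+\tau)^{-\gamma} \, d\tau
        \lesssim (G(L) \log L)^{p/r}.
    \end{align*}
    The last step holds because $\gamma > 1$ unless $r = p$.

    Now fix $0 < \eta \le 1/2$.
    By \eqref{eq:Ln}, we can pick $T_n \in [\eta L_n, 2\eta L_n]$ with $Y_{L_n}(T_n) \to 0$.
    Then \eqref{eq:D} gives $\limsup_n D(T_n) \lesssim \eta^{1/2}$, with a constant independent of $\eta$.
    As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
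    By Lemma \ref{lem:global}, $u$ is global and bounded in $H^2$.
    Let $\epsilon > 0$.
    We have $\dot H^{s} \subset L^{p+1}$ with $s = \frac{d(p-1)}{2(p+1)} \in (0,2)$.
    Choose $\Pi$ as in Lemma \ref{lem:time}, with a symbol that takes values in $[0,1]$ and equals $1$ on $\{1/\Lambda \le |\xi| \le \Lambda\}$.
    If $\Lambda$ is large, then $\|(1 - \Pi) g\|_{L^{p+1}} \le \epsilon \|g\|_{H^2}$ for all $g$.
    Interpolating between $L^2$ and $L^\infty$ for the other part, we find
    \begin{align*}
        \sup_{\tau \ge 0} \|U(\tau) u(T)\|_{L^{p+1}}
        \le \epsilon \|u\|_{L^\infty(\R,H^2)} + M(u)^{\frac{1}{p+1}} D(T)^{\frac{p-1}{p+1}}.
    \end{align*}
    By Lemma \ref{lem:time}, the left-hand side can be made as small as we wish by the choice of $T$.
    Since $q_0 < q_1 < \infty$, interpolation with \eqref{eq:strichartz} yields \eqref{eq:small}.
    Thus $u$ scatters forward in time.
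    Finally, $\overline{u}(-t)$ solves the same equation with data $\overline{u_0}$, which again satisfy \eqref{eq:below}.
    So $u$ also scatters backward in time.
\end{proof}

\end{document}
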